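\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\let\le=\leqslant
\let\ge=\geqslant
\let\eps=\varepsilon
\newcommand{\EO}{\operatorname{EO}}
\newcommand{\Ex}{\operatorname{\mathbf{E}}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}_n}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\bvec}{\boldsymbol{b}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\thetavec}{\boldsymbol{\theta}}
\newcommand{\trans}{^{\mathrm{T}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\avg}[1]{\langle#1\rangle}

\title{\Large\bf A short proof of the cumulant expansion\\ for counting Eulerian orientations}
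\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isaev, McKay and Zhang proved that a truncated cumulant series gives the number of
Eulerian orientations of an $n$-vertex expander with relative error $O(n^{-c})$, for any
fixed~$c$, provided the degrees are even and grow faster than $\log^8 n$.
We give a short proof of their theorem, based on the concavity of $\log\cos x$.
The tail of the series is bounded by integration by parts, and the region away from the
saddle point is removed by a single reflection of the circle.
The proof needs only that the degrees grow faster than $\log^2 n$, a range anticipated by
those authors.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a simple graph with vertex set $[n]:=\{1,\ldots,n\}$, edge set $E(G)$
and maximum degree~$d$. An orientation of $G$ is \emph{Eulerian} if each vertex is the head
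of exactly half of its edges. We write $\EO(G)$ for the number of such orientations, which
is positive precisely when all degrees are even.

In statistical physics, $\EO(G)$ is the partition function of an ice-type model.
Pauling~\cite{Pauling} estimated it heuristically and Lieb~\cite{Lieb} found its growth
rate for the square lattice. Schrijver~\cite{Schrijver} gave upper and lower bounds in terms
of the degrees, and the lower bound was recently sharpened for regular graphs by Srimani,
Verstra\"ete and Yang~\cite{SVY}. Exact evaluation is \#P-complete, by a result of Mihail
and Winkler~\cite{MW}.

The asymptotic value of $\EO(K_n)$ was found by McKay~\cite{McKay}. His method extends to
graphs with a large \emph{Cheeger constant}
\[
   h(G):=\min\bigl\{|\partial U|/|U| : U\subseteq[n],\ 1\le |U|\le n/2\bigr\},
\]
where $\partial U$ is the set of edges joining $U$ to its complement. For graphs with
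$h(G)\ge\gamma d$, where $\gamma>0$ is fixed, Isaev and Isaeva~\cite{II} treated the dense
case, and Isaev, Iyer and McKay~\cite{IIM} treated $d\ge n^{1/3+\eps}$. Isaev, McKay and
Zhang~\cite{IMZ} reached $d\gg\log^8 n$, where $a\gg b$ means $a/b\to\infty$, and obtained
an expansion to arbitrary polynomial precision.

The proof in~\cite{IMZ}, which is the only one we know, rests on a general tail bound for
the cumulant series of a function of independent random variables.
Isaev~\cite{Isaev} later extended that bound to complex functions.
Katsevich and Katsevich~\cite{KK} obtained cumulant expansions of Laplace integrals by
changes of variables when the dimension is small compared with the large parameter; here
the dimension $n$ exceeds the parameter~$d$. In this paper we show that, for Eulerian
orientations, log-concavity makes a general tail bound unnecessary and also shortens the
rest of the argument.

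\subsection{Main results}

Let $L$ be the Laplacian matrix of a connected graph $G$, so that
$\x\trans\! L\x=\sum_{jk\in G}(x_j-x_k)^2$, with one term for each edge. Let $\X_G$ be the
Gaussian random vector on
\[
   \V:=\{\x\in\Reals^n : x_1+\cdots+x_n=0\}
\]
whose density is proportional to $\exp(-\frac12\x\trans\! L\x)$. The \emph{cumulants}
$\kappa_r(W)$ of a random variable $W$ with finite moments are given by the identity of
formal power series
\[
   \sum_{r\ge1}\kappa_r(W)\frac{s^r}{r!}=\log\sum_{i\ge0}\Ex[W^i]\frac{s^i}{i!}.
\]
Write $\log\cos x=\sum_{t\ge1}c_{2t}x^{2t}$ for $|x|<\pi/2$, so that $c_2=-\frac12$, and
for $K\ge1$ put
\[
   f_K(\x):=\sum_{t=2}^K c_{2t}\sum_{jk\in G}(x_j-x_k)^{2t}.
\]
Empty sums are zero. The number of spanning trees of $G$ is denoted by $\tau(G)$.

\begin{thm}\label{T:main}
Let $\gamma>0$ and $c>-1$ be constants. Suppose all degrees of $G=G(n)$ are even, and
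\begin{itemize}\itemsep=0pt
\item[(i)] $d\gg\log^2 n$;
\item[(ii)] $h(G)\ge\gamma d$.
\end{itemize}
Put
\[
   M:=\biggl\lfloor\frac{(c+1)\log n}{\log d-2\log\log n}\biggr\rfloor
   \quad\text{and}\quad
   K:=\biggl\lceil\frac{(c+1)\log n}{\log d-\log\log n}\biggr\rceil.
\]
Then, as $n\to\infty$,
\[
   \EO(G)=\frac{2^{|E(G)|}}{\sqrt{\tau(G)}}\Bigl(\frac2\pi\Bigr)^{(n-1)/2}
   \exp\biggl(\,\sum_{r=1}^M\frac{\kappa_r(f_K(\X_G))}{r!}+O(n^{-c})\biggr).
\]
\end{thm}

With $\log^8 n$ in place of $\log^2 n$, this is \cite[Theorem~1.1]{IMZ}, with the same $M$
and~$K$. The extension to $d\gg\log^2 n$ was suggested in~\cite[Section~1.1]{IMZ}.

\subsection{Overview of the paper}

We start from the same integral as~\cite{McKay,II,IIM,IMZ}. Define
\[
   F(\thetavec):=\prod_{jk\in G}\cos(\theta_j-\theta_k).
\]
Expanding each cosine into exponentials expresses $2^{|E(G)|}F(\thetavec)$ as the sum, over
all orientations, of $\exp\bigl(i\sum_j a_j\theta_j\bigr)$, where $a_j$ is the out-degree
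minus the in-degree of~$j$. Every $a_j$ is even. Hence $F$ is a function on $\Torus^n$,
where $\Torus:=\Reals/\pi\mathbb Z$, and
\begin{equation}\label{eq:integral}
   \EO(G)=2^{|E(G)|}\pi^{-n}\int_{\Torus^n}F(\thetavec)\,d\thetavec.
\end{equation}

The derivative of $-\log\cos x$ is $\tan x$, whose odd Taylor coefficients are positive. So
\begin{equation}\label{eq:coeffs}
   c_{2t}<0\ \text{ for all } t\ge1,
   \qquad\text{and}\qquad
   \sum_{t\ge2}2t\,|c_{2t}|=\tan1-1<1.
\end{equation}
In particular, $f_K$ is even, concave and non-positive. It follows that weighting the law
of $\X_G$ by $e^{sf_K}$, with $s\ge0$, can only make its linear statistics more
concentrated. We prove this in Section~\ref{S:gauss}; it is a variant of an inequality of
Brascamp and Lieb~\cite[Theorem~5.1]{BL}.

In Section~\ref{S:cumulants}, we expand $\log\Ex e^{f_K(\X_G)}$ by integrating by parts
under the weighted law. This way of justifying a perturbation series comes from
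mathematical physics; see Bricmont, Fontaine, Lebowitz and Spencer~\cite{BFLS} on the
anharmonic crystal. We need a bound that is explicit in the order of the expansion, and we
get it from one recurrence for Taylor remainders. No individual cumulant has to be
estimated, and the Gaussian is not truncated. Since this step uses concavity, it does not
recover the general tail bound of~\cite{IMZ}.

In Section~\ref{S:proof}, we split~\eqref{eq:integral} into two regions and prove
Theorem~\ref{T:main}. In place of the multi-scale analysis of the outer region
in~\cite{IIM,IMZ}, we fold the circle in half and record the set of vertices that were
reflected. This is the embedding of Ising spins used by Wolff~\cite{Wolff}, and the sum over
the reflected set is an argument of Peierls type~\cite{Peierls}.

No result of~\cite{IMZ} is used. Apart from elementary inequalities, we rely on three
classical facts. In the first, and from now on, $\lambda$ is the least eigenvalue of $L$
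on~$\V$.
\begin{itemize}\itemsep=0pt
\item Cheeger's inequality: $\lambda\ge h(G)^2/(2d)$; see~\cite{Mohar}.
\item Pr\'ekopa's theorem~\cite{Prekopa}: integrating a log-concave function over some of
its variables gives a log-concave function of the others.
\item The matrix-tree theorem: the determinant of $L$ on $\V$ is $n\,\tau(G)$.
\end{itemize}

\section{Gaussian vectors and log-concave weights}\label{S:gauss}

For the rest of the paper, $G$ satisfies the assumptions of Theorem~\ref{T:main} and $n$ is
large. Implied constants may depend on $\gamma$ and~$c$. All eigenvalues of $L$ are at most
$2d$, so Cheeger's inequality gives
\begin{equation}\label{eq:lambda}
   \gamma^2d/2\le\lambda\le2d.
\end{equation}
Give each edge $e=jk$ an arbitrary direction and write $x_e:=x_j-x_k=\bvec_e\trans\x$.
Then $\bvec_e\in\V$, $\norm{\bvec_e}_1=2$ and $\norm{\bvec_e}_2=\sqrt2$.

\subsection{Bounds on covariances}

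Let $L^+$ be the inverse of $L$ on $\V$, and define
\[
   \sigma_{ee'}:=\bvec_{e'}\trans L^+\bvec_e,
   \qquad
   \varLambda:=\max_{e\in G}\sum_{e'\in G}|\sigma_{ee'}|.
\]
The bound on $\varLambda$ below is known from the study of electrical flows; see Kelner and
Maymounkov~\cite{KM}.

\begin{lemma}\label{L:cov}
We have $|\sigma_{ee'}|\le2/\lambda$ for all edges $e,e'$, and $\varLambda=O(\log n)$.
\end{lemma}

\begin{proof}
The first bound holds because $L^+$ has spectral norm $1/\lambda$. The matrix $P:=I-L/(2d)$
is doubly stochastic, so $\norm{P^i\bvec_e}_1\le2$. Its eigenvalues on $\V$ lie in
$[0,1-\gamma^2/4]$, so also
$\norm{P^i\bvec_e}_1\le\sqrt n\,\norm{P^i\bvec_e}_2\le\sqrt{2n}\,e^{-\gamma^2i/4}$.
Since $L^+\bvec_e=\frac1{2d}\sum_{i\ge0}P^i\bvec_e$ and each vertex meets at most $d$ edges,
\[
   \sum_{e'\in G}|\sigma_{ee'}|\le d\,\norm{L^+\bvec_e}_1
   \le\frac12\sum_{i\ge0}\min\bigl\{2,\sqrt{2n}\,e^{-\gamma^2i/4}\bigr\}=O(\log n).
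   \qedhere
\]
\end{proof}

\subsection{Moments and tails under log-concave weights}

Call a random vector on $\V$ \emph{admissible} if its density is proportional to
$w(\x)\exp(-\frac12\x\trans\! L\x)$ for some even log-concave function $w:\V\to[0,1]$.

\begin{lemma}\label{L:compare}
If $\Y$ is admissible, then the following hold.
\begin{itemize}\itemsep=0pt
\item[(a)] $\Ex|Y_{e_1}\cdots Y_{e_{2p}}|\le p!\,(4/\lambda)^p$ for any edges
$e_1,\ldots,e_{2p}$, not necessarily distinct.
\item[(b)] $\pr(|Y_j-Y_k|>1)\le2e^{-\lambda/4}$ for all $j,k\in[n]$.
\item[(c)] $\Ex\exp\bigl(\sum_j v_jY_j^2\bigr)\le\exp\bigl(\frac2\lambda\sum_j v_j\bigr)$
for all $v_1,\ldots,v_n\in[0,\lambda/4]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta$ be a centred Gaussian variable with variance $1/\lambda$. We first show that,
for $\bvec\in\Reals^n$ and non-decreasing $g:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:compare}
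   \Ex g(|\bvec\trans\Y|)\le\Ex g(\norm{\bvec}_2\,|\zeta|).
\end{equation}
Projecting $\bvec$ onto $\V$ preserves $\bvec\trans\Y$ and does not increase
$\norm{\bvec}_2$. So, after rescaling $g$, we may assume that $\bvec$ is a unit vector
in~$\V$. The form $\x\trans\! L\x-\lambda\norm{\x}_2^2$ is positive-semidefinite on $\V$, so
the density of $\Y$ is $\exp(-\frac\lambda2\norm{\x}_2^2)$ times a bounded even log-concave
function. Integrate over the directions orthogonal to~$\bvec$. By Pr\'ekopa's theorem, the
density $u$ of $\bvec\trans\Y$ relative to the law of $\zeta$ is even and log-concave, and
hence non-increasing on $[0,\infty)$. Chebyshev's inequality for oppositely monotone
functions now gives~\eqref{eq:compare}:
\[
   \Ex g(|\bvec\trans\Y|)=\Ex\bigl[g(|\zeta|)\,u(|\zeta|)\bigr]
   \le\Ex g(|\zeta|)\,\Ex u(|\zeta|)=\Ex g(|\zeta|).
\]

By~\eqref{eq:compare}, $\Ex Y_e^{2p}\le(2p-1)!!\,(2/\lambda)^p\le p!\,(4/\lambda)^p$, and
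(a) follows from H\"older's inequality. Part (b) is~\eqref{eq:compare} combined with the
usual Gaussian tail bound. For (c), the symmetry of $\Y$ and~\eqref{eq:compare} with
$g=\cosh$ give $\Ex e^{\bvec\trans\Y}\le\exp(\norm{\bvec}_2^2/(2\lambda))$. Let
$\xi_1,\ldots,\xi_n$ be standard Gaussians, independent of each other and of~$\Y$. Then
\[
   \Ex e^{\sum_j v_jY_j^2}=\Ex e^{\sum_j\sqrt{2v_j}\,\xi_jY_j}
   \le\Ex e^{\sum_j v_j\xi_j^2/\lambda}=\prod_j(1-2v_j/\lambda)^{-1/2}.
\]
Finally, $(1-z)^{-1/2}\le e^z$ for $0\le z\le\frac12$.
\end{proof}

\section{Cumulant expansion of the Laplace transform}\label{S:cumulants}

\begin{thm}\label{T:tail}
For any integers $K\ge1$ and $M\ge0$ with $K(M+1)\le\lambda/8$,
\[
   \biggl|\log\Ex e^{f_K(\X_G)}-\sum_{r=1}^M\frac{\kappa_r(f_K(\X_G))}{r!}\biggr|
   \le|E(G)|\,(M+2)!\,(2\varLambda)^M(8/\lambda)^{M+2}.
\]
\end{thm}

\begin{proof}
Write $f=f_K$ and $\eta=8/\lambda$. For $s\in[0,1]$ and a polynomial $Q$, let
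\[
   \psi(s):=\log\Ex e^{sf(\X_G)},
   \qquad
   \avg{Q}_s:=e^{-\psi(s)}\Ex\bigl[Q(\X_G)\,e^{sf(\X_G)}\bigr].
\]
By~\eqref{eq:coeffs}, $\avg{Q}_s$ is the expectation of $Q$ at an admissible vector. Since
$f\le0$, dominated convergence shows that $\psi(s)$ and $\avg{Q}_s$ are infinitely
differentiable on $[0,1]$, with one-sided derivatives at the ends. Moreover,
$\psi'(s)=\avg{f}_s$ and $\psi^{(r)}(0)=\kappa_r(f(\X_G))$.

For a smooth function $g$ on $[0,1]$, define the Taylor remainder
\[
   R_m[g](s):=g(s)-\sum_{i=0}^{m-1}g^{(i)}(0)\frac{s^i}{i!}.
\]
Thus $R_0[g]=g$, and $R_m[sg]=sR_{m-1}[g]$ for $m\ge1$. Let $\eps(p,m)$ be the maximum of
$|R_m[\avg{Q}](s)|$ over all $s\in[0,1]$ and all products $Q=x_{e_1}\cdots x_{e_{2p}}$ of
$2p$ edge variables, with repetition allowed. We claim that, for all $p,m\ge0$,
\begin{equation}\label{eq:claim}
   \eps(p,m)\le B(p,m):=(2\varLambda)^m(p+m)!\,\eta^{p+m}
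   \qquad\text{whenever } p+Km\le1/\eta.
\end{equation}
We use induction on $m$ and, for fixed $m$, on~$p$. The case $m=0$ follows from
Lemma~\ref{L:compare}(a). If $p=0$ and $m\ge1$, then $Q=1$ and $\eps(0,m)=0$.

Let $p,m\ge1$. Write $Q_1$ for $Q$ with its first factor deleted, and $Q_{1i}$ for $Q$ with
its first and $i$th factors deleted. In the direction $L^+\bvec_{e_1}$, the derivative of
$\frac12\x\trans\! L\x$ is $x_{e_1}$ and the derivative of $x_e$ is $\sigma_{e_1e}$. The
derivative of $Q_1\exp(-\frac12\x\trans\! L\x+sf)$ in this direction has integral zero
over~$\V$, which says that
\[
   \avg{Q}_s=\sum_{i=2}^{2p}\sigma_{e_1e_i}\avg{Q_{1i}}_s
   +s\sum_{e\in G}\sigma_{e_1e}\sum_{t=2}^K2t\,c_{2t}\,\avg{x_e^{2t-1}Q_1}_s .
\]
Applying $R_m$ and using $|\sigma_{e_1e_i}|\le\eta/4$ from Lemma~\ref{L:cov}, we get
\begin{equation}\label{eq:rec}
   \eps(p,m)\le\frac{p\eta}2\,\eps(p-1,m)
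   +\varLambda\sum_{t=2}^K2t\,|c_{2t}|\,\eps(p+t-1,m-1).
\end{equation}
Every pair of arguments on the right satisfies the constraint in~\eqref{eq:claim}, so the
induction hypothesis applies. The first term is at most
$\frac12p\eta\,B(p-1,m)\le\frac12B(p,m)$. For $2\le t\le K$, we have
$p+m+t-2\le p+Km\le1/\eta$, and so
\[
   \varLambda\,B(p+t-1,m-1)=\tfrac12B(p,m)\prod_{i=1}^{t-2}\bigl((p+m+i)\eta\bigr)
   \le\tfrac12B(p,m).
\]
By~\eqref{eq:coeffs}, the second term of~\eqref{eq:rec} is also at most $\frac12B(p,m)$.
This proves~\eqref{eq:claim}.

For $2\le t\le K$, we have $t+M\le t+KM\le1/\eta$, so $\eps(t,M)\le B(t,M)\le B(2,M)$. Since
$\psi'(s)=\sum_{e\in G}\sum_{t=2}^Kc_{2t}\avg{x_e^{2t}}_s$ and $\sum_{t\ge2}|c_{2t}|<1$, it
follows that
\[
   \biggl|\psi(1)-\sum_{r=1}^M\frac{\psi^{(r)}(0)}{r!}\biggr|
   =\biggl|\int_0^1R_M[\psi'](s)\,ds\biggr|\le|E(G)|\,B(2,M).\qedhere
\]
\end{proof}

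\section{Eulerian orientations and the proof of Theorem~\ref{T:main}}\label{S:proof}

Let $\varOmega_0\subseteq\Torus^n$ be the image of the convex set
\[
   \calC:=\{\x\in\Reals^n : |x_j-x_k|<\pi/2\text{ for all }j,k\in[n]\},
\]
and let $J_0:=\int_{\varOmega_0}F(\thetavec)\,d\thetavec$. On $\calC$, we have
$F(\x)=\exp(-\frac12\x\trans\! L\x+f_\infty(\x))$, where $f_\infty:=\lim_{K\to\infty}f_K$ is
even, concave and non-positive.

We decompose $\x\in\Reals^n$ as $\y+\bar x\one$, where $\y\in\V$, $\bar x$ is the mean of the
coordinates and $\one=(1,\ldots,1)\trans$. Then $d\x=\sqrt n\,d\bar x\,d\y$. Two points of
$\calC$ have the same image in $\Torus^n$ exactly when they differ by an integer multiple of
$\pi\one$. So each point of $\varOmega_0$ has exactly one preimage in $\calC$ with
$\bar x\in[0,\pi)$, and
\begin{equation}\label{eq:J0}
   J_0=\pi\sqrt n\int_{\calC\cap\V}F(\y)\,d\y.
\end{equation}

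\subsection{The integral inside $\varOmega_0$}

\begin{lemma}\label{L:inside}
For any $K\ge1$, we have
\[
   J_0=\frac{\pi(2\pi)^{(n-1)/2}}{\sqrt{\tau(G)}}\,e^{-\delta}\,\Ex e^{f_K(\X_G)},
\]
where $0\le\delta\le|E(G)|\,(K+1)!\,(4/\lambda)^{K+1}+n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
By the matrix-tree theorem, the integral of $\exp(-\frac12\y\trans\! L\y)$ over $\V$ is
$(2\pi)^{(n-1)/2}(n\tau(G))^{-1/2}$. Let $\Y$ be the admissible vector with weight
$w=e^{f_K}$. By~\eqref{eq:J0}, the stated identity holds with
\[
   e^{-\delta}=\Ex\bigl[e^{f_\infty(\Y)-f_K(\Y)};\ \Y\in\calC\bigr].
\]
Since $f_\infty\le f_K$, we have $\delta\ge0$. Let $\calB\subseteq\calC$ be the convex set on
which $|x_j-x_k|\le1$ for all $j,k\in[n]$. By Lemma~\ref{L:compare}(b),
$\pr(\Y\notin\calB)\le n^2e^{-\lambda/4}=n^{-\omega(1)}$. On $\calB$, \eqref{eq:coeffs} gives
$f_K(\x)-f_\infty(\x)\le\sum_{e\in G}x_e^{2K+2}$. Hence, by Jensen's inequality,
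\[
   e^{-\delta}\ge\pr(\Y\in\calB)\,
   \exp\Bigl(-\sum_{e\in G}\Ex\bigl[Y_e^{2K+2}\bigm|\Y\in\calB\bigr]\Bigr).
\]
The vector $\Y$ conditioned on $\calB$ is again admissible, so Lemma~\ref{L:compare}(a)
completes the proof.
\end{proof}

\subsection{The integral outside $\varOmega_0$}

\begin{lemma}\label{L:outside}
Let $\varOmega_1:=\Torus^n\setminus\varOmega_0$. Then
$\displaystyle\int_{\varOmega_1}|F(\thetavec)|\,d\thetavec\le n^{-\omega(1)}J_0$.
\end{lemma}

\begin{proof}
Fold the circle by the map $\phi:\Torus\to[-\frac\pi4,\frac\pi4]$ given by
\[
   \phi(\theta):=\begin{cases}
      \theta, & \text{if } -\frac\pi4\le\theta\le\frac\pi4;\\
      \frac\pi2-\theta, & \text{if } \frac\pi4\le\theta\le\frac{3\pi}4.
   \end{cases}
\]
This map is $1$-Lipschitz and satisfies $\phi(\theta+\frac\pi2)=-\phi(\theta)$. Put
$\mu(\thetavec):=\frac1n\sum_j\phi(\theta_j)$ and
$S:=\{\thetavec:|\mu(\thetavec)|\le\frac14\}$.

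We first restrict the integral to~$S$. For each $\thetavec$, the function
$a\mapsto\mu(\thetavec+a\one)$ is $1$-Lipschitz and changes sign when $a$ increases by
$\frac\pi2$, so it has a zero. Therefore $\thetavec+a\one\in S$ for all $a$ in some arc of
length~$\frac12$. Both $F$ and $\varOmega_1$ are invariant under
$\thetavec\mapsto\thetavec+a\one$, so integrating over $a\in\Torus$ gives
\begin{equation}\label{eq:centre}
   \int_{\varOmega_1}|F(\thetavec)|\,d\thetavec
   \le2\pi\int_{\varOmega_1\cap S}|F(\thetavec)|\,d\thetavec.
\end{equation}

Apart from a null set, the points $\thetavec\in\Torus^n$ correspond bijectively to the pairs
$(\x,U)$ with $\x\in(-\frac\pi4,\frac\pi4)^n\subseteq\calC$ and $U\subseteq[n]$, by
\[
   \theta_j=x_j\ \text{ for } j\notin U,
   \qquad
   \theta_j=\tfrac\pi2-x_j\ \text{ for } j\in U.
\]
This correspondence preserves volume, and $\mu(\thetavec)=\bar x$. If $U=\emptyset$ or
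$U=[n]$, then $\thetavec\in\varOmega_0$. Only the edges of $\partial U$ are affected by the
reflection, so
\[
   |F(\thetavec)|=F(\x)\prod_{jk\in\partial U}\frac{|\sin(x_j+x_k)|}{\cos(x_j-x_k)}.
\]

Let $\alpha:=\lambda/(16d)\le\frac18$. Since $\cos2x_j\cos2x_k\ge0$, we have
\[
   \frac{\sin^2(x_j+x_k)}{\cos^2(x_j-x_k)}
   =1-\frac{\cos2x_j\cos2x_k}{\cos^2(x_j-x_k)}
   \le\exp(-2\alpha\cos2x_j\cos2x_k).
\]
For $\thetavec\in S$ and $\y=\x-\bar x\one$, we have $x_j^2\le2y_j^2+\frac18$, and so
\[
   \cos2x_j\cos2x_k\ge\cos2x_j+\cos2x_k-1\ge1-2x_j^2-2x_k^2\ge\tfrac12-4y_j^2-4y_k^2.
\]
Thus, for $\thetavec\in S$,
\[
   |F(\thetavec)|\le F(\y)\,H_U(\y),
   \quad\text{where}\quad
   H_U(\y):=\exp\Bigl(-\tfrac12\alpha|\partial U|
      +4\alpha\sum_{jk\in\partial U}(y_j^2+y_k^2)\Bigr).
\]
Substitute this into~\eqref{eq:centre} and enlarge the range of $\x$ to
$\{\x\in\calC:|\bar x|\le\frac14\}$. Integrating over $\bar x$ and using~\eqref{eq:J0}, we
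find that
\[
   \int_{\varOmega_1}|F(\thetavec)|\,d\thetavec
   \le\pi\sqrt n\sum_{\emptyset\ne U\subsetneq[n]}\int_{\calC\cap\V}F(\y)H_U(\y)\,d\y
   =J_0\sum_{\emptyset\ne U\subsetneq[n]}\Ex H_U(\Y),
\]
where $\Y$ is the admissible vector with density proportional to $F$ on $\calC\cap\V$.

In the exponent of $H_U$, each $y_j^2$ has coefficient at most $4\alpha d=\lambda/4$, and
these coefficients sum to $8\alpha|\partial U|$. Since $\lambda\ge64$ for large $n$,
Lemma~\ref{L:compare}(c) gives
\[
   \Ex H_U(\Y)\le\exp\bigl(-(\tfrac12-\tfrac{16}\lambda)\,\alpha|\partial U|\bigr)
   \le e^{-\alpha|\partial U|/4}.
\]
By assumption (ii), $|\partial U|\ge\gamma du$, where $u=\min\{|U|,n-|U|\}$. At most $2n^u$
sets $U$ have a given value of $u$, and $\lambda\gg\log n$. Hence
\[
   \sum_{\emptyset\ne U\subsetneq[n]}\Ex H_U(\Y)
   \le2\sum_{u\ge1}\bigl(ne^{-\gamma\lambda/64}\bigr)^u=n^{-\omega(1)}.\qedhere
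\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Let $M$ and $K$ be as in Theorem~\ref{T:main}. Their definitions give $M\ge0$, $K\ge1$ and
\[
   \Bigl(\frac{\log^2n}d\Bigr)^{M+1}\le n^{-c-1},
   \qquad
   \Bigl(\frac{\log n}d\Bigr)^{K}\le n^{-c-1}.
\]
By assumption (i), both $M$ and $K$ are $o(\log n)$. So $K(M+1)\le\lambda/8$ for large $n$,
by~\eqref{eq:lambda}. Combining~\eqref{eq:integral}, Lemmas~\ref{L:inside}
and~\ref{L:outside}, and Theorem~\ref{T:tail}, we obtain the required formula with an error
in the exponent of at most
\[
   |E(G)|\,(M+2)!\,(2\varLambda)^M(8/\lambda)^{M+2}
   +|E(G)|\,(K+1)!\,(4/\lambda)^{K+1}+n^{-\omega(1)}.
\]
We have $|E(G)|/\lambda\le n/\gamma^2$ by~\eqref{eq:lambda}, and $\varLambda=O(\log n)$ by
Lemma~\ref{L:cov}. Using $(i+1)!\le(i+1)^i$, we can bound the first two terms, for large
$n$ and some constant $C$, by
\begin{align*}
   \frac{8n}{\gamma^2}\Bigl(\frac{C(M+2)\log n}d\Bigr)^{M+1}
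   +\frac{4n}{\gamma^2}\Bigl(\frac{C(K+1)}d\Bigr)^{K}
   &\le\frac{8n}{\gamma^2}\Bigl(\frac{\log^2n}d\Bigr)^{M+1}
      +\frac{4n}{\gamma^2}\Bigl(\frac{\log n}d\Bigr)^{K}\\
   &\le12\gamma^{-2}n^{-c}.
\end{align*}
The total error is therefore $O(n^{-c})$. \qed

\end{document}
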